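# Time-Uniform Convergence of Transport Ensemble Filters to the Bayes Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transport ensemble filter learns a map from its forecast ensemble and then moves that same ensemble with the map. For nonlinear maps, this interacting particle system is known to approach a mean-field limit over finite horizons, but that limit is in general not the filtering distribution. We prove convergence to the filtering distribution itself, uniformly in time. If one analysis step has Hellinger accuracy $\varepsilon$, then a lightly safeguarded filter with $N$ particles has error $O(\varepsilon\log^2N)$ at all times. The model needs nondegenerate process noise and either dissipativity or detectability. We assume neither filter stability nor continuity of the dynamics or the maps. For the ensemble stochastic map filter with maximum-likelihood triangular maps, the theorem gives the Monte Carlo rate up to logarithms when the noises and the observation map are analytic. At every time, all but $\sqrt N\,\mathrm{polylog}\,N$ particles then coincide, on average, with an exact i.i.d. sample from the Bayes filter. We also obtain algebraic rates under finite smoothness, and a dimension-free bound that is polynomial in the horizon.

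## 1. Introduction

### 1.1 Problem Statement

Let $\Psi:\mathbb R^n\to\mathbb R^n$ and $h:\mathbb R^n\to\mathbb R^m$ be Borel maps, and consider the hidden Markov model
$$
X^{j}=\Psi(X^{j-1})+\xi^{j-1},\qquad Y^j=h(X^j)+\eta^j,\qquad j\ge1. \tag{1}
$$
Here $X^0\sim\mu^0$ and the two i.i.d. noise sequences are mutually independent. The *Bayes filter* is $\mu^{a,j}=\mathrm{Law}(X^j\mid Y^{1:j})$.

A *transport ensemble filter*, in the terminology of Jorgensen, Baptista, Hoffmann and Marzouk [20], represents $\mu^{a,j}$ by $N$ equally weighted particles. It simulates a state–observation pair from each particle, fits a conditioning map to these pairs, and applies the map to them. It needs no likelihood evaluations, weights or resampling. Affine maps give the ensemble Kalman filter (EnKF), and nonlinear triangular maps give the ensemble stochastic map filter (EnSMF) [26].

Two features obstruct a long-time analysis. First, the map is evaluated on its own training data, at every step. Second, it is trained only on observations that the ensemble predicts. If the ensemble strays from the signal, the real observation falls where the map is unconstrained, and nothing forces a recovery.

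To deal with the second feature we use an *anchor* $z^j=F(z^{j-1},Y^j)$, a crude state estimate with bounded mean error. For dissipative dynamics the anchor is a constant, and for unstable dynamics it can be a fixed-gain observer. Given a norm $\|\cdot\|$ and a radius $R$, let $\mathrm{clip}_z(x)$ equal $x$ if $\|x-z\|\le R$, and $z$ otherwise.

> **Algorithm 1 (Safeguarded transport ensemble filter).**
>
> **Input:** ensemble size $N$, radius $R$, reset probability $\alpha$, a law $\kappa$, and Borel maps $T^{\theta,z}_{y^\star}(x,y,\omega)$ indexed by a finite set $\Theta$.
>
> **Initialization:** draw $N$ points independently from $\mu^0$ and apply $\mathrm{clip}_{z^0}$ to obtain $x^{a,0}_1,\dots,x_N^{a,0}$.
>
> For $j=1,2,\dots$:
>
> 1. **Forecast.** Independently for each $\ell$, let $x_\ell=z^{j-1}$ with probability $\alpha$, and $x_\ell=x^{a,j-1}_\ell$ otherwise. With fresh noises, set $x^{f,j}_\ell=\Psi(x_\ell)+\xi_\ell^{j-1}$ and $y_\ell^{f,j}=h(x_\ell^{f,j})+\eta^j_\ell$.
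> 2. **Learning.** Compute $\theta^j\in\Theta$ from $z^{j-1}$ and the $N$ forecast pairs, by a fixed measurable rule.
> 3. **Analysis.** With fresh $\omega^j_\ell\sim\kappa$, set $x_\ell^{a,j}=\mathrm{clip}_{z^j}\big(T^{\theta^j,z^{j-1}}_{Y^j}(x^{f,j}_\ell,y_\ell^{f,j},\omega_\ell^j)\big)$.
>
> **Output:** $\hat\mu^{a,j}=\frac1N\sum_\ell\delta_{x_\ell^{a,j}}$.

The algorithm's randomness is independent of (1). Finiteness of $\Theta$ means that parameters are stored to finite precision. In our application $R\asymp\log N$, $\alpha\to0$, and the precision is $N^{-2}$, so all three modifications fade as $N$ grows. We ask:

1. If the map class grows with $N$, does $\hat\mu^{a,j}$ converge to the Bayes filter?
2. Does it do so at a rate that is independent of $j$?

### 1.2 Related Work

Jorgensen et al. [20] couple a transport ensemble filter to an i.i.d. sample from its mean-field limit at rate $N^{-1/2}$. Their constant diverges with the horizon, and they leave infinite horizons open. Their map class is fixed, so the limit is generally biased. For the EnKF this bias was identified in [21] and bounded for near-linear models in [8]. The recent long-time EnKF results [10, 12, 19] concern linear models.

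The closest Bayesian error bounds are those of Al-Jarrah and coauthors [1, 2] for optimal transport filters. They assume stability of the exact filter, and they remove the particle interaction by drawing independent samples at each step. Chen and Thiéry [9] decompose the error of a flow-matching correction to a baseline filter. Time-uniform theory for particle filters [11, 16] relies on likelihood weights. We know of no earlier proof that the interacting EnSMF converges to the Bayes filter of a general nonlinear model, even over a fixed horizon.

Several of our tools have antecedents.

- Boyen and Koller [7] control approximate filters by the fact that conditioning reduces error on average. We use Rouchon's version for fidelity [23].
- Filter forgetting has been proved by coupling, for example in [13]. Our proof exchanges parts of two replicas, as van den Berg [6] and Sheffield [25] do for Gibbs measures.
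- The resets are a defensive mixture in the sense of [17].
- Paying for data reuse with information comes from adaptive data analysis [24]. Permuted independent samples are studied in depth in [15].
- The likelihood bound follows Barron and Cover [5]. Estimation and approximation of triangular maps are treated in [4, 28, 29].

### 1.3 Main Results

We measure the error by the fraction of particles that must be changed to turn the ensemble into an exact sample:
$$
\mathcal E_j=\inf\ \mathbb E\,\frac1N\#\{\ell:\ x^{a,j}_{\sigma(\ell)}\ne v_\ell\}. \tag{2}
$$
The infimum is over random permutations $\sigma$ and random points $v_1,\dots,v_N$, on an extension of the probability space, such that the $v_\ell$ are i.i.d. with law $\mu^{a,j}$ given $Y^{1:j}$. The expectation covers both the observations and the algorithm.

Theorem 3.1 turns a one-step accuracy $\varepsilon$ into the bound
$$
\sup_{j\ge1}\mathcal E_j\lesssim(\log N)^2(\varepsilon+\alpha),\qquad\text{provided }\alpha\gtrsim(\log N)^2\varepsilon^2 .
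$$
It applies to any map class and any learning rule. Theorem 4.2 verifies the one-step hypothesis for the EnSMF from conditions on the model alone. With analytic noises and observation map, and a merely measurable $\Psi$,
$$
\sup_{j\ge1}\mathcal E_j\lesssim\frac{(\log N)^{2(n+m)+2}}{\sqrt N}.
$$
This covers the Lorenz-63 and Lorenz-96 systems with nondegenerate Gaussian noises, at any noise level and for any linear observation operator. With $s$ derivatives the rate is $N^{-s/(2s+n+m)}$ up to logarithms, and $s=1$ allows every Lipschitz $h$.

The constants in these results depend on the dimension, so they do not remove the curse of dimensionality. Theorem 4.6 is a complement for map classes that are nearly closed under the forecast. It needs no safeguards and has universal constants.

### 1.4 Notation and Basic Definitions

The Euclidean norm is $|\cdot|$. For probability measures we write $\mathrm{TV}(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$, $\mathrm{KL}$ for relative entropy, and
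$$
\mathrm{BC}(\mu,\nu)=\int\sqrt{d\mu\,d\nu},\qquad H^2=2-2\,\mathrm{BC},\qquad d^2=1-\mathrm{BC}^2 .
$$
Both $H$ and $d$ are metrics. Indeed, $d$ is the operator distance between the projections onto $\sqrt{d\mu}$ and $\sqrt{d\nu}$. Markov kernels do not increase $\mathrm{TV}$, $H$, $d$ or $\mathrm{KL}$, and
$$
\mathrm{TV}\le d\le H,\qquad H^2\le2\,\mathrm{TV},\qquad H^2\le\mathrm{KL}\le\chi^2 .
$$
A joint law $\pi$ has marginal $\pi_Y$ and conditionals $\pi_{X|y}$. We use two classical inequalities.

- **Hoeffding** ([18, Theorem 1], combined with $H^2\le \mathrm{KL}$). If $\bar Z$ is the average of $N$ independent $[0,1]$-valued variables, then $\mathbb P\big(N(\sqrt{\bar Z}-\sqrt{\mathbb E\bar Z})^2>t\big)\le2e^{-t}$.
- **Marton** [22]. A law $\Gamma$ of $N$ points can be coupled with $\nu^{\otimes N}$ so that the expected fraction of differing points is at most $\sqrt{\mathrm{KL}(\Gamma\|\nu^{\otimes N})/(2N)}$.

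## 2. Reference Laws and Proof Strategy

### 2.1 Deriving the Reference Laws

Let $p_\xi$ be the density of the process noise. With anchor $z$, the forecast moves each particle by the kernel $P_z$ with density
$$
k_z(x,x')=(1-\alpha)\,p_\xi(x'-\Psi(x))+\alpha\,p_\xi(x'-\Psi(z)).
$$
Let $Q\pi$ be the law of $(X,h(X)+\eta)$ for $X\sim\pi$. The *$\alpha$-model* is the version of (1) in which the signal also moves by $P_{z^{j-1}}$. The true model is the case $\alpha=0$.

For a joint law $\pi$ and maps $T=(T_y)$, abbreviate $(T_y)_\sharp(\pi\otimes\kappa)$ to $(T_y)_\sharp\pi$. Define
$$
\pi^T(dx,dy)=\pi_Y(dy)\,\big((T_y)_\sharp\pi\big)(dx),\qquad \mathrm{Def}(\pi,T)=H(\pi,\pi^T).
$$
The squared *defect* $\mathrm{Def}(\pi,T)^2$ equals $\int H^2(\pi_{X|y},(T_y)_\sharp\pi)\,\pi_Y(dy)$. It vanishes exactly when $T$ performs Bayes' rule on $\pi$.

Put $\bar T_y^{\theta,z}=\mathrm{clip}_{F(z,y)}\circ T_y^{\theta,z}$. In place of a mean-field limit, we use the random reference laws
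$$
\nu^{f,j}=QP_{z^{j-1}}\hat\mu^{a,j-1},\qquad \nu^{a,j}=\big(\bar T^{\theta^j,z^{j-1}}_{Y^j}\big)_\sharp\nu^{f,j}.
$$
Thus $\nu^{a,j}$ is what the fitted map would produce from a fresh forecast pair.

Let $\mathcal F_j$ be generated by the signal, the observations and the algorithm through time $j$, and let $\mathcal H_j=\mathcal F_{j-1}\vee\sigma(X^j,Y^j)$. Given $\mathcal H_j$, the forecast pairs are independent, and the average of their laws is $\nu^{f,j}$.

### 2.2 Idea of the Proof

Suppose first that the signal starts from the current ensemble and follows the $\alpha$-model. In the metric $d$, neither forecasting nor conditioning increases the mean-square error. The error after $t$ steps is therefore $O(t\varepsilon)$. After $O(\log N)$ steps, the exact filter has also forgotten where the signal started.

The real signal does not start from the ensemble. However, when the signal and a fraction $\beta$ of the particles are near the anchor, typical futures of the signal have density $O(1/\max(\beta,\alpha))$ with respect to the hypothetical law above. The error is then $O(t\varepsilon/\sqrt{\max(\beta,\alpha)})$.

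We use this estimate twice. Even when $\beta=0$, the resets make the error a small constant, so a lost ensemble returns to $\beta\ge1/2$ with probability at least $1/2$. After $O(\log N)$ attempts such a return is almost certain, and from that time the error is $O(t\varepsilon)$. The whole argument uses only the last $O(\log^2N)$ steps.

## 3. Proving Convergence to the Bayes Filter

### 3.1 Convergence Statements

The assumptions on the model and on the algorithm are stated in Subsections 3.2 and 3.3.

**Theorem 3.1.** *Suppose Assumption 3.3 holds. There is a constant $C_0$, depending only on the model and the anchor, with the following property. Let $N\ge3$ and $1\le R\le N$. Suppose that Algorithm 1 satisfies Assumption 3.6 with accuracy $\varepsilon$, and that $C_0(\log N)^2\varepsilon^2\le\alpha\le1$. Then*
$$
\sup_{j\ge1}\mathcal E_j\le C_0(\log N)^2(\varepsilon+\alpha).
$$

Comparing with the i.i.d. sample in (2) gives the following.

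**Corollary 3.2.** *In the same setting, every Borel function with $|\varphi|\le1$ satisfies*
$$
\sup_{j\ge1}\mathbb E\,|\hat\mu^{a,j}(\varphi)-\mu^{a,j}(\varphi)|\le2C_0(\log N)^2(\varepsilon+\alpha)+N^{-1/2}.
$$

### 3.2 Controlling the Dynamics

**Assumption 3.3 (Model).**

1. $X^0$, $\xi$ and $\eta$ have finite first moments, and $\xi$ has a continuous, positive density.
2. There are a Borel set $\mathcal Z\subset\mathbb R^n$ containing $z^0$, a Borel map $F:\mathcal Z\times\mathbb R^m\to\mathcal Z$, and constants $\gamma\in(0,1)$ and $b>0$ such that, for all $z\in\mathcal Z$ and all $x,\xi,\eta$, with $x'=\Psi(x)+\xi$,
$$
\|x'-F(z,h(x')+\eta)\|\le\gamma\|x-z\|+b(1+|\xi|+|\eta|),\qquad|\Psi(x)-\Psi(z)|\le b(1+\|x-z\|). \tag{3}
$$

The observation noise need not have a density and may be zero.

**Example 3.4.** Condition (3) holds in two standard situations.

- *Dissipative dynamics.* If $\|\Psi(x)-z^0\|\le\gamma\|x-z^0\|+C$, take $\mathcal Z=\{z^0\}$, with $h$ arbitrary. The time-$\tau$ maps of Lorenz-63 and Lorenz-96 qualify, since their flows satisfy $\frac{d}{dt}|x-z^0|^2\le-c|x-z^0|^2+C$ for a suitable $z^0$.
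- *Detectable dynamics.* If $\Psi$ and $h$ are Lipschitz and $\Psi-G\,h\circ\Psi$ is a contraction for some matrix $G$, take $F(z,y)=\Psi(z)+G(y-h(\Psi(z)))$. This includes every detectable linear system, and every Lipschitz $\Psi$ when $h$ is the identity.

Write $V^i=\|X^i-z^i\|$, $b_1=b(1+\mathbb E|\xi|+\mathbb E|\eta|)$ and $b_2=1+b_1/(1-\gamma)$. In the $\alpha$-model, for every $\alpha\in[0,1]$, condition (3) gives
$$
\mathbb E[V^{i+1}\mid\mathcal F_i]\le\gamma V^i+b_1. \tag{4}
$$
Let $\gamma_1=(1+\gamma)/2$, and fix $\lambda>0$ with $(1+\lambda b_1)\gamma_1^{1/8}<1$. Then fix $r\ge100\,b_2$ so large that
$$
\mathbb P(|\xi|>r)\le2^{-16},\qquad1+\lambda b_1+\lambda\gamma v\le\gamma_1(1+\lambda v)\quad\text{for }v>r.
$$
With $r'=r+b(1+r)$, call step $i$ *good* on the event
$$
\mathcal G_i=\{V^i\le r,\ |X^{i+1}-\Psi(z^i)|\le r'\}\ \supset\ \{V^i\le r,\ |\xi^i|\le r\}.
$$
Since $p_\xi$ is continuous and positive, there is $\Lambda>1$, independent of $z$ and $\alpha$, such that
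$$
\Lambda^{-1}\le p_\xi(x'-\Psi(x))\le\Lambda\quad\text{and}\quad\Lambda^{-1}\le k_z(x,x')\le\Lambda \tag{5}
$$
whenever $\|x-z\|\le r$ and $|x'-\Psi(z)|\le r'$.

By the Markov property, $\mathrm{Law}(X^t\mid X^1,Y^{1:t})$ in the $\alpha$-model has a version $\Pi_t(z^0,X^1,Y^{1:t})$ that does not depend on the law of $X^0$.

**Proposition 3.5.** *There are $C<\infty$ and $\rho<1$ such that, for every $\alpha\in[0,1]$, every $z^0\in\mathcal Z$ and every law of $X^0$, the $\alpha$-model satisfies*
$$
\mathbb E\,\mathrm{TV}\big(\Pi_t(z^0,X^1,Y^{1:t}),\ \mathrm{Law}(X^t\mid Y^{1:t})\big)\le C(1+\mathbb EV^0)\rho^t,\qquad t\ge1 .
$$

*Proof.* Write $Y=Y^{1:t}$, and let $\bar X^{1:t}$ be a conditionally independent copy of $X^{1:t}$ given $Y$. The left side is the supremum of $\mathbb Eg$ over functions
$$
g=f(Y,X^1,X^t)-f(Y,X^1,\bar X^t),\qquad0\le f\le1.
$$

*The conditional law.* Disintegrate $Q\mathcal N(0,I)$ with respect to $y$ and divide by the Gaussian density. This gives $\sigma$-finite measures $\mathsf m_y$ and a probability measure $\varpi$ with $dx\,\mathrm{Law}(h(x)+\eta)(dy)=\varpi(dy)\,\mathsf m_y(dx)$.

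Let $p$ be the density of $X^1$. The anchors are functions of $Y$. Hence, given $Y$, the two paths have density $c\,p(x_1)p(\bar x_1)\prod_{i=1}^{t-1}w_i$ with respect to $\bigotimes_i(\mathsf m_{Y^i}\otimes\mathsf m_{Y^i})$. Here $c=c(Y)$, and we set
$$
w_i=k_{z^i}(x_i,x_{i+1})\,k_{z^i}(\bar x_i,\bar x_{i+1}),\qquad w_i'=k_{z^i}(x_i,\bar x_{i+1})\,k_{z^i}(\bar x_i,x_{i+1}).
$$

*Exchanging the paths.* Exchange the two paths at all times after $i$. This preserves the reference measure, interchanges $w_i$ and $w_i'$, fixes every other $w_u$ and $w'_u$, and changes the sign of $g$. These $t-1$ involutions commute. Averaging over the group they generate gives
$$
\mathbb E[g\mid Y]=c\int g\,p(x_1)p(\bar x_1)\prod_i\frac{w_i-w_i'}2\le c\int p(x_1)p(\bar x_1)\prod_i\frac{|w_i-w_i'|}2=\mathbb E\Big[\prod_i\frac{|w_i-w_i'|}{w_i+w_i'}\,\Big|\,Y\Big].
$$
The last equality uses the same averaging. Every factor on the right is at most $1$. By (5), it is at most $1-\Lambda^{-4}$ if step $i$ is good for both paths.

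*Counting good steps.* By (4) and the choice of $r$,
$$
\mathbb E[1+\lambda V^{i+1}\mid\mathcal F_i]\le(1+\lambda b_1)\,\gamma_1^{\mathbf 1\{V^i>r\}}(1+\lambda V^i).
$$
Iterating and applying Markov's inequality,
$$
\mathbb P\big(\#\{1\le i<t:V^i>r\}\ge\tfrac{t-1}8\big)\le(1+\lambda\mathbb EV^1)\big((1+\lambda b_1)\gamma_1^{1/8}\big)^{t-1}.
$$
The probability that $|\xi^i|>r$ for at least $(t-1)/8$ of these indices is at most $2^{t-1}2^{-2(t-1)}$.

Each path, jointly with $Y$, has the law of the $\alpha$-model. So, outside an event of probability $C(1+\mathbb EV^0)\rho^t$, at least $(t-1)/2$ steps are good for both. The product is then at most $(1-\Lambda^{-4})^{(t-1)/2}$. ∎

### 3.3 Bounds for the Interacting Particle System

Define
$$
B=\log|\Theta|,\qquad\bar k(x)=\sup_{|u|\le b(1+R)}p_\xi(x-u),\qquad M=\int\bar k\ge1 .
$$
By (3), $k_z(x,x')\le\bar k(x'-\Psi(z))$ whenever $\|x-z\|\le R$.

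**Assumption 3.6 (One-step accuracy $\varepsilon$).**

1. Take any $z\in\mathcal Z$ and any $N$ points within distance $R$ of $z$, with empirical measure $\hat\mu$. The parameter $\theta$ produced from them by one forecast and learning step satisfies $\mathbb E\,\mathrm{Def}(QP_z\hat\mu,\bar T^{\theta,z})^2\le\varepsilon^2$.
2. $M(B+2)/N\le\varepsilon^2$ and $\mathbb P(V^0>R)\le\varepsilon^2$.

Part 1 concerns a single learning problem with independent data. It involves neither the Bayes filter nor the real observations. We assume Assumptions 3.3 and 3.6 for the rest of this section.

**Lemma 3.7.** *For any joint laws $\pi,\nu$ and any maps $T$,*
$$
\Big(\int d\big(\pi_{X|y},(T_y)_\sharp\nu\big)^2\,\pi_Y(dy)\Big)^{1/2}\le d(\pi,\nu)+\mathrm{Def}(\nu,T).
$$

*Proof.* Let $c(y)=\mathrm{BC}(\pi_{X|y},(T_y)_\sharp\nu)$. By Cauchy–Schwarz,
$$
\mathrm{BC}(\pi,\nu^T)=\int c\,\sqrt{d\pi_Y\,d\nu_Y}\le\Big(\int c^2\,d\pi_Y\Big)^{1/2}.
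$$
Hence the left side of the claim is at most $d(\pi,\nu^T)\le d(\pi,\nu)+H(\nu,\nu^T)$. ∎

The next lemma accounts for the reuse of the training data. It holds whichever model generates the observations.

**Lemma 3.8.** *For every $\mathcal H_j$-measurable function $g:\mathbb R^n\to[0,1]$,*
$$
\mathbb E\Big[\Big(\sqrt{\hat\mu^{a,j}(g)}-\sqrt{\nu^{a,j}(g)}\Big)^2\,\Big|\,\mathcal H_j\Big]\le\frac{B+2}N .
$$
*Consequently,*
$$
\mathbb E\big[\,|\hat\mu^{a,j}(g)-\nu^{a,j}(g)|\ \big|\ \mathcal H_j\big]\le2\varepsilon,\qquad\mathbb E\big[H^2(P_{z^j}\hat\mu^{a,j},P_{z^j}\nu^{a,j})\ \big|\ \mathcal H_j\big]\le\varepsilon^2 .
$$

*Proof.* Replace $\theta^j$ by a fixed $\theta\in\Theta$. The analysis particles are then conditionally independent, and the average of their laws is the corresponding reference law. Hoeffding's inequality and a union bound over $\Theta$ bound the first expectation by
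$$
\frac1N\int_0^\infty\min(1,2e^{B-t})\,dt\le\frac{B+2}N.
$$
The second bound follows from $|u-v|\le2|\sqrt u-\sqrt v|$ on $[0,1]$. For the third, apply the first to $g=k_{z^j}(\cdot,x')/\bar k(x'-\Psi(z^j))$, multiply by the denominator, and integrate in $x'$. ∎

**Proposition 3.9.** *Run Algorithm 1 on observations from the $\alpha$-model with $X^0\sim\pi^0$. Let the initial ensemble lie within distance $R$ of $z^0$ and be independent of the signal and observations. Put $\pi^t=\mathrm{Law}(X^t\mid Y^{1:t})$ and $e_t=\|d(P_{z^t}\pi^t,P_{z^t}\hat\mu^{a,t})\|_{L^2}$. Then*
$$
\|d(\pi^t,\nu^{a,t})\|_{L^2}\le e_0+2t\varepsilon,\qquad t\ge1.
$$

*Proof.* Condition on $Y^{1:t-1}$ and on the algorithm's randomness up to the choice of $\theta^t$. The pair $(X^t,Y^t)$ then has law $QP_{z^{t-1}}\pi^{t-1}$. Lemma 3.7, Assumption 3.6 and Minkowski's inequality give $\|d(\pi^t,\nu^{a,t})\|_{L^2}\le e_{t-1}+\varepsilon$. Applying $P_{z^t}$ and Lemma 3.8 gives $e_t\le e_{t-1}+2\varepsilon$. ∎

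**Lemma 3.10.** *In the true model, $\mathcal E_j\le\mathbb E\,\mathrm{TV}(\mu^{a,j},\nu^{a,j})+\varepsilon\sqrt{1+\log N}$.*

*Proof.* Condition on $\mathcal H_j$. Let $p_1,\dots,p_N$ be the densities of the forecast states and $\bar p$ their average. All are bounded by the same translate of $\bar k$, which we again call $\bar k$.

Relabel the particles by an independent uniform permutation $\sigma$. Given the first $N-q$ labels and states, the next state has density $\bar p_q$, the average of the $q$ unused densities. These form a sample without replacement, so
$$
\mathbb E\,\mathrm{KL}(\bar p_q\|\bar p)\le\int\frac{\operatorname{Var}\bar p_q}{\bar p}\le\frac1q\int\frac{N^{-1}\sum_\ell p_\ell^2}{\bar p}\le\frac Mq .
$$
By the chain rule and convexity, the relabelled states have relative entropy at most $M(1+\log N)$ with respect to $\bar p^{\otimes N}$. Appending the simulated observations and the $\omega^j_\ell$ does not change this bound.

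Conditioning on $\theta^j$ adds, on average, its mutual information with these variables, which is at most $B$. Applying the now fixed analysis map cannot increase relative entropy. So the relabelled analysis ensemble, given $(\mathcal H_j,\theta^j)$, has mean relative entropy at most $M(1+\log N)+B\le N\varepsilon^2(1+\log N)$ with respect to $(\nu^{a,j})^{\otimes N}$.

Apply Marton's inequality, and then a maximal coupling of $\nu^{a,j}$ with $\mu^{a,j}$ in each coordinate. The resulting points have law $(\mu^{a,j})^{\otimes N}$ given $(\mathcal H_j,\theta^j)$, and hence given $Y^{1:j}$. ∎

### 3.4 Proof of the Main Result

*Proof of Theorem 3.1.* Let $L=\lceil C_1\log N\rceil$. Choose $C_1$ so that $\gamma^LN\le1$ and $2C(1+N)\rho^L\le1/N$, with $C$ and $\rho$ from Proposition 3.5. Set
$$
k_*=\lceil\log_2N\rceil,\qquad L_*=k_*(2L+1)+L=O(\log^2N).
$$
Note that $1/N\le\varepsilon^2$. Fix $j$. By Lemma 3.10, it suffices to show that $\mathbb E\,\mathrm{TV}(\mu^{a,j},\nu^{a,j})\le C'L_*(\varepsilon+\alpha)$, with $C'$ depending only on the model and the anchor.

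*Step I: change of model.* The algorithm's randomness is independent of (1), so
$$
\mathbb E\,\mathrm{TV}(\mu^{a,j},\nu^{a,j})=\sup_f\mathbb E\big[f(X^j)-\nu^{a,j}(f)\big].
$$
Here $f:\mathbb R^n\to[0,1]$ may depend measurably on $Y^{1:j}$ and on that randomness.

Let $t_0=\max(j-L_*,0)$. Under a new law $\mathbf P$, let the signal follow the true model until time $t_0$ and the $\alpha$-model afterwards. The two laws can be coupled to agree through time $j$, except with probability $L_*\alpha$. At a cost of $2L_*\alpha$, it therefore suffices to bound $\mathbf E[f(X^j)-\nu^{a,j}(f)]$.

If $j\le L_*$, apply Proposition 3.9. Clipping changes $\mu^0$ by at most $\sqrt2\,\varepsilon$ in $H$. The initial sampling contributes at most $\varepsilon$ to $e_0$, by the proof of Lemma 3.8. This gives the bound $(3+2L_*)\varepsilon$. From now on, let $j>L_*$.

*Step II: comparison with a signal started from the ensemble.* For $i\ge t_0$ and $t\ge i+L$, put
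$$
\beta_i=\hat\mu^{a,i}\{x:\|x-z^i\|\le r\},\qquad\Pi_{i,t}=\Pi_{t-i}(z^i,X^{i+1},Y^{i+1:t}),\qquad\Delta_{i,t}=\mathrm{TV}(\Pi_{i,t},\nu^{a,t}).
$$
Under $\mathbf P$, the measure $\Pi_{i,t}$ is the law of $X^t$ given $\mathcal F_i$, $X^{i+1}$, $Y^{i+1:t}$ and all the algorithm's randomness. We claim that
$$
\mathbf E[\mathbf 1_{\mathcal G_i}\Delta_{i,t}\mid\mathcal F_i]\le\frac{3\Lambda(t-i)\varepsilon}{\sqrt{\max(\beta_i,\alpha)}}. \tag{6}
$$

Condition on $\mathcal F_i$ and assume $V^i\le r$, since otherwise the left side vanishes. Let $\mathbf Q$ be the law under which $X^{i+1}$ is drawn from $P_{z^i}\hat\mu^{a,i}$ and all other transitions are unchanged. This is the $\alpha$-model started at time $i$ from $\hat\mu^{a,i}$. Proposition 3.9 applies with $e_0=0$, and Proposition 3.5 applies with $\mathbb EV^0\le R\le N$. Therefore
$$
\mathbf E_{\mathbf Q}\,\Delta_{i,t}^2\le8(t-i)^2\varepsilon^2+\frac1N\le9(t-i)^2\varepsilon^2 .
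$$
On the ball $|x'-\Psi(z^i)|\le r'$, the bounds (5) show that the density of $X^{i+1}$ is at most $\Lambda$ under $\mathbf P$ and at least $\max(\beta_i,\alpha)/\Lambda$ under $\mathbf Q$. The two laws agree given $X^{i+1}$. Hence $d\mathbf P/d\mathbf Q\le\Lambda^2/\max(\beta_i,\alpha)$ on $\mathcal G_i$. This bounds $\mathbf E[\mathbf 1_{\mathcal G_i}\Delta_{i,t}^2\mid\mathcal F_i]$, and Jensen's inequality gives (6).

*Step III: recovery.* Let $\mathcal S_i=\mathcal G_i\cap\{\beta_i\ge1/2\}$, an event in $\mathcal F_{i+1}$. We claim that for $u\ge t_0$,
$$
\mathbf P(\mathcal S_{u+2L}\mid\mathcal F_u)\ge\tfrac12\qquad\text{on }\{V^u\le N\}. \tag{7}
$$
Condition on $\mathcal F_u$, and put $i=u+L$ and $t=u+2L$. By (4), $V^i$ and $V^t$ have means at most $b_2\le r/100$. So each of $\mathcal G_i$ and $\mathcal G_t$ fails with probability at most $0.02$. With $O=\{x:\|x-z^t\|>r\}$,
$$
1-\beta_t\le\mathbf 1_{\mathcal G_i^c}+\Pi_{i,t}(O)+\mathbf 1_{\mathcal G_i}\Delta_{i,t}+|\hat\mu^{a,t}(O)-\nu^{a,t}(O)|.
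$$
The mean of $\Pi_{i,t}(O)$ is the probability that $V^t>r$, which is at most $0.01$. By (6) and Lemma 3.8,
$$
\mathbf E[1-\beta_t\mid\mathcal F_u]\le0.03+\frac{3\Lambda L\varepsilon}{\sqrt\alpha}+2\varepsilon .
$$
Since $C_0(\log N)^2\varepsilon^2\le\alpha\le1$, this is at most $0.05$ when $C_0$ is large. Thus $\beta_t<1/2$ with probability at most $0.1$, which proves (7).

Let $\tau$ be the first $i\in[t_0,j-L]$ for which $\mathcal S_i$ occurs, with $\tau=\infty$ if there is none. Apply (7) successively at the times $u=t_0+k(2L+1)$, for $0\le k<k_*$. By (4), $\mathbf EV^u\le\mathbb EV^0+b_2$, so
$$
\mathbf P(\tau=\infty)\le2^{-k_*}+\frac{k_*(\mathbb EV^0+b_2)}N\le C'L_*\varepsilon. \tag{8}
$$

*Step IV: conclusion.* The event $E_i=\{\tau\ge i,\ V^i\le r,\ \beta_i\ge1/2\}$ belongs to $\mathcal F_i$, and $\{\tau=i\}=E_i\cap\mathcal G_i$. On $E_i$ we have $\mathbf P(\mathcal G_i\mid\mathcal F_i)\ge1/2$, so $\mathbf P(E_i)\le2\mathbf P(\tau=i)$.

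The event $\{\tau=i\}$ is determined by $\mathcal F_i$ and $X^{i+1}$. On it, we may therefore replace $f(X^j)$ by $\Pi_{i,j}(f)$ inside the expectation. By (6),
$$
\mathbf E\big[\mathbf 1_{\tau=i}\big(f(X^j)-\nu^{a,j}(f)\big)\big]\le\mathbf E[\mathbf 1_{E_i}\mathbf 1_{\mathcal G_i}\Delta_{i,j}]\le3\sqrt2\,\Lambda L_*\varepsilon\,\mathbf P(E_i)\le9\Lambda L_*\varepsilon\,\mathbf P(\tau=i).
$$
Sum over $i$ and add (8). No constant depends on $j$. ∎

## 4. Applications to Stochastic Map Filters

### 4.1 Time-Uniform Convergence of the EnSMF

#### 4.1.1 The Stochastic Map

The components analyzed in [20] are affine in their last variable. For $n=1$, the observation then only translates the analysis law, so that class cannot be consistent in general. We use integrated positive functions instead, as in [4].

*Map parameterization.* Given the anchor $z$, use the coordinates $u=x-\Psi(z)$ and $v=y-h(\Psi(z))$. Let $\Omega=[-A,A]^{n+m}$. For $k=1,\dots,n$, let $f_k(u_{1:k},v)$ be a polynomial of degree at most $D$ in each variable. Let $\theta$ list the coefficients of all the $f_k$ in the tensor Chebyshev basis scaled to the cube. Define
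$$
S_k^\theta(u,v)=\frac{\int_{-A}^{u_k}e^{f_k(u_{1:k-1},t,v)}\,dt}{\int_{-A}^{A}e^{f_k(u_{1:k-1},t,v)}\,dt},\qquad q_\theta(u\mid v)=\prod_{k=1}^n\partial_{u_k}S^\theta_k(u,v).
$$
The triangular bijection $S^\theta(\cdot,v)$ pushes $q_\theta(\cdot\mid v)$ to the uniform law on $[0,1]^n$. The analysis map is the composite map of [26],
$$
T^{\theta,z}_{y^\star}(x,y)=\Psi(z)+S^\theta(\cdot,v^\star)^{-1}\big(S^\theta(u,v)\big),\qquad v^\star=y^\star-h(\Psi(z)).
$$
If $(u,v)\notin\Omega$ or $v^\star\notin[-A,A]^m$, the map returns $F(z,y^\star)$. A Gaussian reference would give the same $q_\theta$ and the same composite map.

*Learning the map.* Maximize $\sum_\ell\log q_\theta(u_\ell\mid v_\ell)$, summed over the forecast pairs in $\Omega$, subject to $|\theta|_\infty\le N$. This splits into $n$ concave problems. Then round each coefficient to a nearest multiple of $N^{-2}$. The resulting grid is $\Theta$.

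#### 4.1.2 Convergence Result

**Assumption 4.1 (Regularity).** The law $\mu^0$ has an exponential moment. The noises have densities $e^{-U_\xi}$ and $e^{-U_\eta}$, where each potential $U$ satisfies $U(w)\ge c|w|-C$ for some $c>0$. In addition, one of the following holds.

- **(a)** $U_\xi$, $U_\eta$ and $h$ extend holomorphically to $\{|\operatorname{Im}w|<c\}$, where $|\nabla U(w)|\le C(1+|w|)$ and $|\nabla h|\le C$.
- **(b)** For an integer $s\ge1$, the weak derivatives of orders $1,\dots,s$ are bounded by $C(1+|w|)$ for the potentials and by $C$ for $h$.

Case (a) includes Gaussian and logistic noises with linear, $\tanh$ or $\arctan$ sensors. Case (b) with $s=1$ includes Laplace noises and all Lipschitz sensors.

**Theorem 4.2.** *Suppose Assumptions 3.3 and 4.1 hold. There are constants $c_1,c_2,c_3,C$, depending only on the model and the anchor, such that Algorithm 1 with the maps above, $R=c_1\log N$ and $A=c_2\log N$ satisfies the following for all $N\ge3$.*

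*In case (a), with $D=\lceil c_3(\log N)^3\rceil$ and $\alpha=N^{-1/2}$,*
$$
\sup_{j\ge1}\mathcal E_j\le C(\log N)^{2(n+m)+2}\,N^{-1/2}.
$$
*In case (b), with $D=\lceil N^{1/(2s+n+m)}\rceil$ and $\alpha=N^{-s/(2s+n+m)}$,*
$$
\sup_{j\ge1}\mathcal E_j\le C(\log N)^{2s+n+2}\,N^{-s/(2s+n+m)}.
$$

The proof needs an approximation bound that is uniform over every forecast the algorithm can produce. It is proved in Appendix A.

**Lemma 4.3.** *Fix $c_1,c_2>0$ and take $c_3$ large. Let $\nu=QP_z\pi$, where $z\in\mathcal Z$ and $\pi$ is supported within distance $R$ of $z$. Let $p(u\mid v)$ be the conditional density of $\nu$ restricted to $\Omega$. For all $N$ above a threshold independent of $z$ and $\pi$, there is $\theta^*$ with $|\theta^*|_\infty\le N$ and*
$$
\sup_\Omega\big|\log p(u\mid v)-\log q_{\theta^*}(u\mid v)\big|\le\delta_N .
$$
*Here $\delta_N=1/N$ in case (a), and $\delta_N=CA^{2s}D^{-s}$ in case (b).*

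*Proof of Theorem 4.2.* Since $\mathcal E_j\le1$, we may take $N$ large. We verify Assumption 3.6. Fix $z$ and $\hat\mu$ as in that assumption, and let $\nu=QP_z\hat\mu$. The forecast pairs $Z_1,\dots,Z_N$ are independent, with average law $\nu$.

*Truncation.* A pair with law $\nu$ satisfies
$$
\|x-F(z,y)\|\le\gamma R+b(1+|\xi|+|\eta|),\qquad|u|\le b(1+R)+|\xi|,\qquad|v|\le C|u|+|\eta|.
$$
The noises and $X^0$ have exponential tails. Choosing first $c_1$ and then $c_2$ large, we obtain
$$
\nu(\|x-F(z,y)\|>R)\le\tfrac1N,\qquad\nu(\Omega^c)\le\tfrac1N,\qquad\mathbb P(V^0>R)\le\tfrac1N. \tag{9}
$$

*Complexity.* The bound $p_\xi\le Ce^{-c|\cdot|}$ gives $M\le C(\log N)^n$. There are at most $n(D+1)^{n+m}\le N$ coefficients, so $B\le CD^{n+m}\log N$. The basis functions are bounded by $1$. Rounding therefore changes $\log q_\theta$ by at most $2/N$, and the fitted $\hat\theta$ has log-likelihood within $2$ of the maximum.

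*Estimation.* Let $\nu_\theta$ agree with $\nu$ outside $\Omega$. On $\Omega$, give it the $v$-marginal of $\nu|_\Omega$ and the conditional density $q_\theta$. Then $r_\theta=d\nu_\theta/d\nu$ equals $q_\theta(u\mid v)/p(u\mid v)$ on $\Omega$ and $1$ elsewhere. By independence and the arithmetic–geometric mean inequality,
$$
\mathbb E\prod_\ell\sqrt{r_\theta(Z_\ell)}\le\mathrm{BC}(\nu,\nu_\theta)^N\le e^{-NH^2(\nu,\nu_\theta)/2}.
$$
Divide by the right side, sum over $\Theta$, and use Jensen's inequality. This gives
$$
\mathbb E\Big[\tfrac12\sum_\ell\log r_{\hat\theta}(Z_\ell)+\tfrac N2H^2(\nu,\nu_{\hat\theta})\Big]\le B .
$$
Moreover, $\sum_\ell\log r_{\hat\theta}(Z_\ell)\ge\sum_\ell\log r_{\theta^*}(Z_\ell)-2$. Using $\mathrm{KL}\le\chi^2$ and Lemma 4.3,
$$
\mathbb EH^2(\nu,\nu_{\hat\theta})\le\mathrm{KL}(\nu\|\nu_{\theta^*})+\frac{2B+2}N\le(e^{\delta_N}-1)^2+\frac{2B+2}N. \tag{10}
$$

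*The defect.* Write $T=T^{\hat\theta,z}$ and $\nu'=\nu_{\hat\theta}(\cdot\mid\Omega)$. Under $\nu'$ the variable $S^{\hat\theta}(u,v)$ is uniform, so $(\nu')^T=\nu'$. Changing first the $y$-marginal and then the measure being pushed forward shows that $H(\nu^T,(\nu')^T)\le2H(\nu,\nu')$. With (9),
$$
\mathrm{Def}(\nu,T)\le3H(\nu,\nu')\le3H(\nu,\nu_{\hat\theta})+3\sqrt{2/N}.
$$
The law $\nu^{\bar T}$ is the image of $\nu^T$ under $(x,y)\mapsto(\mathrm{clip}_{F(z,y)}(x),y)$. By (9), this map changes $\nu$ by at most $\sqrt{2/N}$ in $H$. Hence $\mathrm{Def}(\nu,\bar T)\le\mathrm{Def}(\nu,T)+\sqrt{2/N}$.

Together with (10), this verifies Assumption 3.6 with $\varepsilon^2=C(\delta_N^2+M(B+2)/N)$. Thus
$$
\varepsilon\le C(\log N)^{2(n+m)}N^{-1/2}\ \text{ in case (a)},\qquad\varepsilon\le C(\log N)^{2s+n}N^{-s/(2s+n+m)}\ \text{ in case (b)}.
$$
In both cases $\alpha\ge C_0(\log N)^2\varepsilon^2$ for large $N$, and Theorem 3.1 applies. ∎

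**Corollary 4.4.** *In case (a), for each $p\ge1$ there is a constant $C$ such that the Wasserstein distance satisfies*
$$
\sup_{j\ge1}\mathbb E\,W_p(\hat\mu^{a,j},\mu^{a,j})\le C(\log N)^CN^{-1/\max(2p,n)}.
$$

*Proof.* Iterating (3) shows that $V^j$ has exponential tails, uniformly in $j$. Take a coupling within $1/N$ of the infimum in (2), and let $\tilde\mu$ be the empirical measure of the $v_\ell$. Each $\|v_\ell-z^j\|$ has the law of $V^j$, while $\|x_\ell^{a,j}-z^j\|\le R$. Truncating at $C\log N$ gives
$$
\mathbb EW_p^p(\hat\mu^{a,j},\tilde\mu)\le C(\log N)^p(\mathcal E_j+1/N).
$$
By [14, Theorem 1], an i.i.d. sample from a law with $q$-th moment $m_q$, where $q>2p$, has expected $W_p^p$ error at most $Cm_q^{p/q}N^{-\min(1/2,p/n)}\log N$. Apply this given $Y^{1:j}$, with the origin at $z^j$, and average. The triangle and Jensen inequalities finish the proof. ∎

Up to logarithms, this is the rate of [20], now with the Bayes filter as the limit and with no restriction on $j$.

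**Remark 4.5.** In case (a), the proof also permits $\alpha=(\log N)^{4(n+m)+3}/N$ for large $N$. Polylogarithmically many resets per step therefore suffice.

The rate $N^{-1/2}$ for bounded test functions cannot be improved, since $\mu^{a,j}$ has no atoms. Testing against independent random signs on a fine partition, Khintchine's inequality gives an error of at least $cN^{-1/2}$ for any probability measure with $N$ atoms.

### 4.2 A Dimension-Free Bound

In this subsection the hidden Markov model may have arbitrary kernels $P$ and $Q$ on Borel subsets of Euclidean spaces. There is no anchor, clipping or resetting.

For each $\theta$ in a finite set of size $e^B$, let $q_\theta(x\mid y)$ be a positive conditional density. Let $S^\theta(\cdot,y)$ be a jointly Borel family of bijections onto a fixed Borel set, pushing $q_\theta(\cdot\mid y)$ to a fixed law $\zeta_0$. The filter takes $\theta^j$ to maximize the likelihood of the forecast pairs, with a fixed rule for ties. It then applies $T^j_{y^\star}=S^{\theta^j}(\cdot,y^\star)^{-1}\circ S^{\theta^j}$.

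**Theorem 4.6.** *Suppose that, for some $K\ge1$ and $\delta\ge0$:*

1. *$q_\theta\le e^Kq_{\theta'}$ for all $\theta,\theta'$.*
2. *If $\pi=\mu^0$ or $\pi=q_\theta(\cdot\mid y)$, then $QP\pi$ has a conditional density of $X$ given $Y$ that is bounded by $e^\delta q_{\theta'}$ for some $\theta'$.*

*Then, for all $J,N\ge1$,*
$$
\mathcal E_J\le J\sqrt{2\delta}+13\,KJ^2\sqrt{B/N}.
$$

*Proof.* Follow a fresh particle through the realized maps, by setting
$$
\lambda^{a,0}=\mu^0,\qquad\lambda^{f,j}=QP\lambda^{a,j-1},\qquad\lambda^{a,j}=(T^j_{Y^j})_\sharp\lambda^{f,j}.
$$

*Information.* Given $Y^{1:J}$, the initial values and noise paths of the $N$ particles are i.i.d. Conditioning further on $\theta^{1:J}$ restricts this product law to one of at most $e^{JB}$ events. That costs relative entropy at most $JB$ on average.

Given $\mathcal I=\sigma(Y^{1:J},\theta^{1:J})$, each particle is a fixed function of its own initial value and noises. So for $j\le J$, the forecast and analysis ensembles, given $\mathcal I$, have mean relative entropy at most $JB$ with respect to $(\lambda^{f,j})^{\otimes N}$ and $(\lambda^{a,j})^{\otimes N}$.

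*Entropy balance.* Let $\mathcal K_j(\theta)$ be the relative entropy of $\lambda^{f,j}$ with respect to $\lambda_Y^{f,j}(dy)\,q_\theta(x\mid y)\,dx$. Under $\lambda^{f,j}$, let $\zeta^j$ be the law of $S^{\theta^j}(X,Y)$, and let $I_j$ be the mutual information of this variable with $Y$. Relative entropy is invariant under bijections, so the chain rule gives
$$
\mathcal K_j(\theta^j)=I_j+\mathrm{KL}(\zeta^j\|\zeta_0),\qquad\mathrm{KL}(\zeta^j\|\zeta_0)=\mathrm{KL}\big(\lambda^{a,j}\|q_{\theta^j}(\cdot\mid Y^j)\big),\qquad I_j\ge\mathrm{Def}(\lambda^{f,j},T^j)^2 .
$$
This one-step advantage of the composite map is discussed in [3, 26]. Here we use it to telescope in time.

Put $k_j=\mathbb E\mathcal K_j(\theta^j)$, $r_j=k_j-\mathbb EI_j\ge0$ and $r_0=0$. Data processing and condition 2 give
$$
\mathbb E\min_\theta\mathcal K_j(\theta)\le r_{j-1}+\delta. \tag{11}
$$
Condition 1 shows inductively that all these quantities are finite.

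*Estimation.* Let $\theta^*$ minimize $\mathcal K_j$, and let $g=\log(q_{\theta^*}/q_{\theta^j})$. This function is $\mathcal I$-measurable and bounded by $K$, and its sum over the forecast pairs is nonpositive.

We have $\min(K,|t|)\le3K|1-e^{-t/2}|$ for all real $t$. Apply this to the log-ratios of the conditional density of $\lambda^{f,j}$ to $q_{\theta^*}$ and to $q_{\theta^j}$. With $H^2\le\mathrm{KL}$, we get
$$
\lambda^{f,j}(g^2)\le18K^2\big(\mathcal K_j(\theta^*)+\mathcal K_j(\theta^j)\big)\le36K^2\mathcal K_j(\theta^j).
$$
For $0<t\le1/K$, we have $\log\lambda^{f,j}(e^{-tg})\le-t\lambda^{f,j}(g)+t^2\lambda^{f,j}(g^2)$. Now use the entropy inequality $\Gamma(G)\le\mathrm{KL}(\Gamma\|\Gamma')+\log\Gamma'(e^G)$, given $\mathcal I$, with $G=-t\sum_\ell g(x_\ell^{f,j},y_\ell^{f,j})\ge0$. It yields
$$
k_j-\mathbb E\min_\theta\mathcal K_j(\theta)=\mathbb E\lambda^{f,j}(g)\le\frac{JB}{tN}+36tK^2k_j .
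$$
Take $t=1/(72K^2J)$ and set $\delta'=\delta+72K^2J^2B/N$. With (11),
$$
k_j\le r_{j-1}+\delta'+\frac{k_j}{2J}.
$$
Since $r_j\le k_j$ and $(1-\frac1{2J})^{-J}\le2$, it follows that $k_j\le2J\delta'$. Hence $\mathbb EI_j\le r_{j-1}-r_j+2\delta'$, and so $\sum_{j\le J}\mathbb EI_j\le2J\delta'$.

*Conclusion.* Applying Lemma 3.7 at each step, as in Proposition 3.9,
$$
\|d(\mu^{a,J},\lambda^{a,J})\|_{L^2}\le\sum_{j\le J}\sqrt{\mathbb EI_j}\le J\sqrt{2\delta'}\le J\sqrt{2\delta}+12KJ^2\sqrt{B/N}.
$$
Marton's inequality adds $\sqrt{JB/(2N)}$, as in Lemma 3.10. ∎

**Remark 4.7.** Dimension enters Theorem 4.6 only through $B$, $K$ and $\delta$. For example, take $n$ independent copies of a model with states and observations in $[0,1]$ and Lipschitz log-densities. Products of $(\delta/n)$-nets of Lipschitz log-densities give $K=O(n)$ and $B=O(n^3/\delta^2)$, so polynomially many particles suffice for the full joint law.

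We do not construct small closed classes for interacting models. We also leave open whether Theorem 3.1 extends to degenerate process noise.

## Appendix A. Auxiliary Results

We use two classical facts about approximation on $[-1,1]^k$ by polynomials of degree at most $D$ in each variable (see [27]).

- **Bernstein.** Suppose $g$ is holomorphic and bounded by $G$ on the product of the ellipses with foci $\pm1$ and semi-axis sum $\varrho>1$. Then its Chebyshev coefficient of multi-index $\mathbf i$ is at most $2^kG\varrho^{-|\mathbf i|_1}$ in modulus.
- **Jackson.** The best uniform approximation error of $g$ is at most $C_{k,s}D^{-s}\|g\|_{W^{s,\infty}}$.

*Proof of Lemma 4.3.* In the coordinates $(u,v)$, the law $\nu$ has density $\int e^{\Phi(u,v;a)}\varpi(da)$. Here $\varpi$ is a probability measure on $\{|a|\le b(1+R)\}$, and
$$
\Phi(u,v;a)=-U_\xi(u-a)-U_\eta\big(v-h(\Psi(z)+u)+h(\Psi(z))\big).
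$$
On $[-2A,2A]^{n+m}$ we have $|\Phi|\le CA^2$, uniformly in $z$ and $a$. For $w=(u_{1:k},v)$, define
$$
g_k(w)=\log\int\!\!\int_{[-A,A]^{n-k}}e^{\Phi(u,v;a)}\,du_{k+1:n}\,\varpi(da).
$$
Then $|g_k|\le CA^2$, and on $\Omega$,
$$
p(u\mid v)=\prod_{k=1}^n\frac{e^{g_k(u_{1:k},v)}}{\int_{-A}^Ae^{g_k(u_{1:k-1},t,v)}\,dt}.
$$
It suffices to approximate each $g_k$ uniformly within $\delta_N/(2n)$. The approximating polynomials are then bounded by $CA^2$. Their Chebyshev coefficients are therefore at most $2^{n+m}CA^2$, which is at most $N$ for large $N$.

*Case (a).* The extension of $h$ is real at real points and has bounded derivative. So $\Phi$ is holomorphic on a complex neighborhood of $[-2A,2A]^{n+m}$ of fixed width, where $|\nabla\Phi|\le CA$.

For $|\operatorname{Im}w|\le c/A$ with $c$ small, $\Phi$ differs by at most $1$ from its value at $\operatorname{Re}w$. The integrand defining $g_k$ then has argument in $[-1,1]$. Consequently, the ratio of the integral to its value at $\operatorname{Re}w$ has real part at least $e^{-1}\cos1$ and modulus at most $e$. Thus $g_k$ extends holomorphically to this region, with $|g_k|\le CA^2$.

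After rescaling to the unit cube, Bernstein's bound applies with $\varrho=1+c'/A^2$. Truncating the Chebyshev series at degree $D$ costs at most
$$
CA^2\varrho^{-D}(1-\varrho^{-1})^{-(n+m)}\le CA^{2+2(n+m)}e^{-c''D/A^2}.
$$
This is at most $1/(2nN)$ when $c_3$ is large.

*Case (b).* By the chain rule, the derivatives of $\Phi$ of orders $1,\dots,s$ are bounded by $CA$. Hence $|\partial^{\mathbf i}e^\Phi|\le CA^{|\mathbf i|_1}e^\Phi$ for $|\mathbf i|_1\le s$. This inequality survives integration, and it implies $|\partial^{\mathbf i}g_k|\le CA^{|\mathbf i|_1}$ for $1\le|\mathbf i|_1\le s$. After rescaling, $\|g_k\|_{W^{s,\infty}}\le CA^{2s}$, and Jackson's bound applies. ∎
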